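\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newtheorem{example}[lemma]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
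\DeclareMathOperator{\Sym}{Sym}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1:} \textit{#2}\par\medskip\noindent\textit{Proof of Claim #1:}}
\newcommand{\qedclaim}{\hfill$\blacksquare$\par\medskip}

\title[Circle actions and unipotent group actions]{On the absence of circle actions on projective manifolds with a unipotent group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety of dimension at least three on which a unipotent group acts. We construct a smooth equivariant blow-up of $X$ whose underlying topological manifold has no non-trivial action of the circle, nor of $\bZ/p$ for any sufficiently large prime $p$. In particular, a projective manifold can carry holomorphic vector fields with a dense orbit without being homotopy equivalent to a closed manifold with a circle action. The bound on the dimension is optimal.
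\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties in this article are defined over $\bC$.

Holomorphic vector fields and circle actions constrain the topology of a projective manifold in very similar ways. In both cases, characteristic numbers can be computed from local data along the fixed locus (\cite{Bott,Kos}). For a holomorphic circle action with fixed points, the cohomology is assembled from that of the fixed components (\cite{Fra,BB}), and the resulting vanishing of Hodge numbers persists for every holomorphic vector field with zeros (\cite{CL}). The analogy was recently extended by Hu and Wu \cite{HW}, who proved Carrell's conjecture: a projective manifold with a vector field whose zero set is finite and non-empty is rational, as it would be if the field generated a torus action.

This leads one to ask whether there is always a circle action behind the analogy: \emph{does every projective manifold $X$ with a non-zero holomorphic vector field admit a non-trivial circle action, if we do not require it to be holomorphic?} If $\Aut^0(X)$ is not unipotent, then it contains a circle, so the question is about unipotent groups. The answer is positive for curves and surfaces (Remark~\ref{rem:surfaces}). It is also positive for the Fano threefold of genus $12$ with $\Aut^0(X)=\bG_a$ from \cite{Pro}, which is deformation equivalent to the Mukai--Umemura threefold. We do not know of a source which poses the question in general, or which answers it. The opposite implication is false: canonically polarized manifolds can have smooth circle actions (\cite{HLLS}).

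Many manifolds without circle actions are known. Puppe showed that a simply connected $6$-manifold with a sufficiently general cup product has none, and admits actions of $\bZ/p$ for only finitely many primes (\cite{Pup88,Pup95}, see also the survey \cite{Pup06}). Among projective manifolds, three-dimensional complete intersections other than $\bP^3$ and the quadric have no smooth circle action (\cite{DW}). These results do not produce vector fields, whose existence forces very special geometry: a variety with a non-trivial $\bG_a$-action is ruled.

We answer the question negatively in all dimensions $n\geq 3$. In fact, every action of a unipotent group has a birational model without circle actions.

\begin{thmletter}\label{thmA}
Let $U$ be a unipotent group acting on a smooth projective variety $X$ of dimension $n\geq 3$. Then there is a smooth projective $U$-variety $Y$ and an equivariant birational morphism $Y\to X$, which is an isomorphism outside one point of $X$, with the following property. If $M$ is a closed oriented topological manifold with $H^*(M,\bQ)\cong H^*(Y,\bQ)$ as graded rings, then $\bZ/p$ acts non-trivially on $M$ for only finitely many primes $p$. In particular, every continuous circle action on $Y$ is trivial.
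\end{thmletter}

\begin{remark}
The action of $U$ may have a dense orbit, so that $Y$ can be an equivariant compactification of $\bG_a^n$ (Example~\ref{ex:additive}). It may also be trivial, in which case we obtain that every smooth projective variety of dimension at least three has a blow-up without circle actions. Since the obstruction lies in the cohomology ring, $Y$ is never deformation equivalent to a smooth projective variety with a non-trivial $\bG_m$-action.
\end{remark}

Neither hypothesis of Theorem~\ref{thmA} can be dropped. A connected group which is not unipotent and acts faithfully provides a circle action on every equivariant model, and the case $n\leq 2$ is ruled out by Remark~\ref{rem:surfaces}. On the other hand, the vector fields that we obtain on $Y$ vanish along a divisor, and our construction involves many blow-ups. It therefore says nothing about the following two cases.

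\begin{question}
Does a projective manifold with a holomorphic vector field whose zero set is finite and non-empty admit a non-trivial circle action?
\end{question}

\begin{question}
Does every Fano manifold with a non-zero holomorphic vector field admit a non-trivial circle action?
\end{question}

\subsection{Strategy of proof}

A torus which acts trivially on the tangent space at a fixed point acts trivially. Unipotent groups behave in the opposite way: after equivariant blow-ups, there is a fixed point at which the action is trivial to any prescribed order (Lemma~\ref{lem:flat}). Hence any given modification over a point can be made equivariant. It remains to find one such modification which excludes circle actions, regardless of the variety in which it is performed.

The geometric idea is to take two exceptional divisors which meet, and to blow up a large number of curves with different homology classes in each of them. A circle action should then have to fix both divisors, which is impossible unless it is trivial. However, a topological action has no reason to preserve any subvariety, so the argument must be made in cohomology. We follow Puppe \cite{Pup78,Pup95} in viewing equivariant cohomology as a deformation of the cohomology ring. The use of blow-ups to record subvarieties in the cohomology ring is familiar from the work of Voisin \cite{Voi04}.

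Concretely, an action deforms the quadratic relations between the exceptional classes into inhomogeneous equations, which define a finite scheme $Z$. We show that the class of each curve that we blew up is the direction of a secant or of a tangent line of $Z$. The number of secants is bounded, so with enough curves $Z$ must have large tangent spaces. This forces $Z$ to be supported at one point, and the localization theorem then shows that the action is trivial (Proposition~\ref{prop:obstruction}).

Finally, we construct the modification in Proposition~\ref{prop:local}. For $n\geq 4$ it is toric. For $n=3$ the curves lie on surfaces, where they meet, and we separate them with auxiliary blow-ups whose number does not depend on the number of curves.

\subsection{Notation}
\begin{itemize}
\item Varieties are irreducible, and actions of algebraic groups are algebraic. Actions of the circle and of finite groups are only assumed to be continuous.
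\item Cohomology has rational coefficients unless stated otherwise. For spaces which are not manifolds we use Alexander--Spanier cohomology.
\item Under a blow-up, we use the same symbol for a cohomology class and its pullback, and for a subvariety and its strict transform.
\item For a vector space $V$, we regard $\Sym V$ as the ring of polynomial functions on $V^\vee$. The differential of $F\in\Sym V$ at $P\in V^\vee$ is denoted by $d_PF\in V$.
\end{itemize}

\section{Preliminaries}

\subsection{Unipotent group actions}

The following lemma is the only place where the group $U$ plays a role.

\begin{lemma}\label{lem:flat}
Let a unipotent group $U$ act on a smooth projective variety $X$ of dimension $n\geq 2$, and let $N\geq 1$. Then there is a composition $X'\to X$ of blow-ups with smooth $U$-stable centers, all lying over one point of $X$, and a fixed point $o\in X'$ such that $U$ acts trivially on $\cO_{X',o}/\fm_o^N$.
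\end{lemma}

\begin{proof}
Say that a fixed point $o$ has \emph{order at least $m$} if there are local coordinates $x_1,\dots,x_n$ at $o$ such that
\[
u^*x_a/x_a\in 1+\fm_o^m\qquad\text{for all }u\in U\text{ and all }a.
\]
It is enough to produce a point of order at least $N$.

By Borel's fixed point theorem, $X$ has a fixed point. Blowing it up gives a stable divisor $D_1\cong\bP^{n-1}$. Suppose that for some $j<n$ we have stable divisors $D_1,\dots,D_j$ meeting transversally along a copy of $\bP^{n-j}$. This projective space contains a stable hyperplane $\Pi$, by Borel's theorem applied to the dual space. Blow up $\Pi$ and let $D_{j+1}$ be the exceptional divisor. Locally we had $D_a=\{x_a=0\}$ and $\Pi=\{x_1=\dots=x_{j+1}=0\}$, so $D_1,\dots,D_{j+1}$ now meet transversally along a copy of $\Pi$. For $j=n$ we arrive at a fixed point $o$ and local coordinates $x_a$ defining stable divisors. Each $u^*x_a/x_a$ is a unit, and its value at $o$ is a character of $U$, hence equal to $1$. So $o$ has order at least $1$.

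Now let $o$ have order at least $m\geq 1$. The action on the tangent space at $o$ is trivial, so the exceptional divisor of the blow-up of $o$ is fixed pointwise. Consider its point $o'$ with local coordinates $y_1=x_1$ and $y_a=x_a/x_1$ for $a\neq 1$. As $\fm_o$ generates the ideal $(y_1)$ at $o'$, we have $u^*y_a/y_a\in 1+(y_1^m)$. Blow up $o'$ and take the point with local coordinates $z_2=y_2$ and $z_a=y_a/y_2$ for $a\neq 2$. It is again fixed, and $u^*z_a/z_a\in 1+(z_1^mz_2^m)$. Thus it has order at least $2m$, and we conclude by iterating.
\end{proof}

\subsection{Blow-ups of curves}

We will only need the cohomology ring of a blow-up in degrees at most four.

\begin{lemma}\label{lem:blowup}
Let $T$ be a smooth projective variety of dimension $n\geq 3$, and let $Y$ be its blow-up along pairwise disjoint smooth connected curves $C_i$ whose homology classes are pairwise linearly independent. Let $e_i$ be the class of the exceptional divisor over $C_i$ and $f_i$ the class of one of its fibers. Then $H^1(Y)=H^1(T)$ and $H^2(Y)=H^2(T)\oplus\bigoplus_i\bQ e_i$. Moreover:
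\begin{enumerate}
\item $e_ie_j=0$ for $i\neq j$, and $e_ix=(x\cdot C_i)f_i$ for $x\in H^2(T)$;
\item for $i\neq j$, the classes $e_i^2,f_i,e_j^2,f_j$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by restricting to the exceptional divisors. The description of $H^1$ and $H^2$ is part of the blow-up formula \cite[Theorem 7.31]{Voi02}. For $n\geq 4$, that formula also gives $H^4(Y)=H^4(T)\oplus\bigoplus_i(\bQ e_i^2\oplus\bQ f_i)$, and hence (2). For $n=3$, the pushforward to $T$ sends $e_i^2$ to $-[C_i]$ and $f_i$ to zero. So a linear relation can only involve $f_i$ and $f_j$, and these are independent because $e_i\cdot f_j=-\delta_{ij}$.
\end{proof}

To choose centers in dimension three, we use the following form of Bertini's theorem.

\begin{lemma}\label{lem:bertini}
On a smooth projective surface, fix an ample divisor $L$, disjoint finite sets $\Sigma,\Sigma'$ and finitely many smooth curves. For $m\gg 0$ there is a smooth connected member of $|mL|$ which contains $\Sigma$, avoids $\Sigma'$ and is transversal to each of the given curves.
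\end{lemma}

\begin{proof}
Blow up $\Sigma$ and let $E$ be the exceptional divisor. For $m\gg 0$ the divisor $mL-E$ is very ample, and it has degree one on each component of $E$. A general member is smooth and connected. It is transversal to the strict transforms of the given curves, and it avoids $\Sigma'$ and the points where those strict transforms meet $E$. Its image is the required curve.
\end{proof}

\subsection{Actions of cyclic groups}

We recall how an action gives a deformation of the cohomology ring. This is the method of \cite{Pup78,Pup95}; we include the deduction in the form that we need. Derivations are understood in the graded sense.

\begin{lemma}\label{lem:deformation}
Let $p$ be an odd prime and $\Bbbk=\overline{\bF}_p$. Let $G=\bZ/p$ act non-trivially on a closed connected manifold $M$ of dimension $2n$. Suppose that $G$ acts trivially on $A=H^*(M,\Bbbk)$, and that $A$ has no non-zero derivation of negative degree. Then there is a graded-commutative algebra $\cA$, free over $\Bbbk[\tau]$ with $\deg\tau=2$, such that:
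\begin{enumerate}
\item $\cA/\tau\cA=A$;
\item there is an injection of graded $\Bbbk[\tau]$-algebras $\cA\to\prod_K H^*(K,\Bbbk)[\tau]$, where $K$ runs through the finitely many components of $M^G$;
\item $H^{2n}(K,\Bbbk)=0$ for every $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^*(BG,\Bbbk)=\Bbbk[\tau]\otimes\Lambda(\sigma)$ with $\deg\sigma=1$, so this ring is one-dimensional in each degree. The spectral sequence of the Borel construction starts with $H^*(BG,\Bbbk)\otimes A$, and its first non-zero differential would give a derivation of $A$ of negative degree. Hence it degenerates, and $H_G^*(M,\Bbbk)$ is free over $H^*(BG,\Bbbk)$. The ring $\cA=H^*_G(M,\Bbbk)/(\sigma)$ is therefore free over $\Bbbk[\tau]$ and satisfies (1).

The localization theorem \cite[Section 3.1]{AP} states that the restriction
\[
H_G^*(M,\Bbbk)\to H^*(M^G,\Bbbk)\otimes H^*(BG,\Bbbk)
\]
becomes an isomorphism after inverting $\tau$. In particular $M^G$ has finitely many components, and reducing modulo $\sigma$ gives (2). Finally, a proper closed subset of a connected $2n$-manifold has no cohomology in degree $2n$, which gives (3).
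\end{proof}

\section{Proof of main theorem}

\subsection{A cohomological obstruction}

We first isolate the properties of a configuration of curves which make its blow-up rigid. In the application, $V$ is spanned by exceptional divisors, and the curves are split between two of these divisors, on which $h$ and $h'$ respectively restrict to zero.

\begin{definition}\label{def:rigid}
Let $T$ be a smooth projective variety of dimension $n\geq 3$, let $V\subseteq H^2(T)$ be a subspace of dimension $b\geq 3$, and put $k=4^b$. Let $C_1,\dots,C_{2k}\subseteq T$ be pairwise disjoint smooth connected curves, and define $\ell_i\in V^\vee$ by $\ell_i(x)=x\cdot C_i$. We call $(V,C_\bullet)$ a \emph{rigid configuration} if there are linearly independent $h,h'\in V$ such that the following hold.
\begin{enumerate}[(R1)]
\item There is a complement $B$ of $V$ in $H^2(T)$ which contains $H^1(T)\cdot H^1(T)$ and satisfies $V\cdot B=0$ and $B\cdot C_i=0$ for all $i$. Moreover $V\cdot H^1(T)=0$, and for some $\omega\in B$ the pairing $(a,a')\mapsto\omega^{n-2}aa'$ on $B$ is non-degenerate.
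\item We have $sh=0$ in $H^4(T)$ for some non-zero $s\in V$, and $hh'g\neq 0$ in $H^{2n}(T)$ for some $g\in\Sym^{n-2}V$.
\item The quadrics in $I=\ker(\Sym^2V\to H^4(T))$ have no common zero in $V^\vee_{\bC}\setminus\{0\}$.
\item The $\ell_i$ are pairwise linearly independent. The first $k$ of them vanish on $h$, the last $k$ vanish on $h'$, and any $b-1$ from the same half are linearly independent. Every quadric which vanishes at all the $\ell_i$ is a multiple of $hh'$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:obstruction}
Let $(V,C_\bullet)$ be a rigid configuration on $T$ and let $Y$ be the blow-up of $T$ along the curves $C_i$. If $M$ is a closed oriented manifold with $H^*(M)\cong H^*(Y)$ as graded rings, then $\bZ/p$ acts non-trivially on $M$ for only finitely many primes $p$.
\end{proposition}

\begin{proof}
Identify $H^*(M)$ with $H^*(Y)$, and let $\theta$ be an ample class on $Y$. The hard Lefschetz property of $\theta$, the conclusions of Lemma~\ref{lem:blowup} and the conditions (R1)--(R4) amount to finitely many identities and rank conditions over $\bQ$. For (R3), this is because $I$ generates all forms of some degree, by the Nullstellensatz. So for all but finitely many $p$, they continue to hold in $A=H^*(M,\Bbbk)$, where $\Bbbk=\overline{\bF}_p$. We keep the same names for the reductions, and put
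\[
W=V\oplus\bigoplus_i\Bbbk e_i,\qquad\text{so that}\qquad A^2=B\oplus W\quad\text{and}\quad B\cdot W=0.
\]
We may also assume that $p>n+1$, that $H^*(M,\bZ)$ has no $p$-torsion, and that $p-1>\dim H^*(M)$. An integer matrix of order $p$ has size at least $p-1$, so any action of $\bZ/p$ on $M$ is then trivial on $A$. Suppose that a non-trivial action on $M$ exists. We derive a contradiction in five steps.

\claim{1}{Every derivation $\delta$ of $A$ of degree $-r<0$ is zero.}
The argument goes back to Blanchard and Deligne (\cite{Bla,Del}). We first show that $\delta\theta=0$. This is clear for $r\geq 3$, and for $r=2$ it follows from $0=\delta(\theta^{n+1})=(n+1)\delta(\theta)\theta^n$. Let $r=1$ and $a\in A^1$. From $ah=0$ we get $\delta(a)h=a\,\delta(h)\in V\cap B=0$, so $\delta(a)=0$. Then $0=\delta(a\theta^n)=-na\,\delta(\theta)\theta^{n-1}$. As $a$ is arbitrary, hard Lefschetz and Poincar\'e duality give $\delta\theta=0$.

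Now let $x\in A^{n-j}$ be primitive, so that $\theta^{j+1}x=0$. Then $\theta^{j+1}\delta(x)=0$. Since $\theta^{j+r}$ is injective on $A^{n-j-r}$, we obtain $\delta(x)=0$. The primitive classes and $\theta$ generate $A$, so $\delta=0$.\qedclaim

We thus have the algebra $\cA$ of Lemma~\ref{lem:deformation}. Every $x\in A^2$ has a lift to $\cA^2$, unique up to adding a multiple of $\tau$. We fix a linear choice of lifts $x\mapsto\wt x$, which we will adjust later. For $q\in\Sym^dW$, we write $\wt q\in\cA^{2d}$ for the same polynomial in the lifts.

\claim{2}{If $q\in\Sym^2W$ vanishes in $A$, then $\wt q=\tau u$, where $u$ is a lift of an element of $W$.}
Write $q=\sum_\nu w_\nu w'_\nu$. As $q$ and $\omega w_\nu$ vanish in $A$, we have $\wt q=\tau u$ and $\wt\omega\wt w_\nu=\tau u_\nu$ for some $u,u_\nu\in\cA^2$. Hence $\wt\omega u=\sum_\nu u_\nu\wt w'_\nu$, and so the image $\bar u\in A^2$ of $u$ satisfies $\omega\bar u\in A^2\cdot W$. Multiplying by $\omega^{n-3}a$ gives $\omega^{n-2}a\bar u=0$ for all $a\in B$. By (R1), the $B$-component of $\bar u$ is zero.\qedclaim

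\claim{3}{The lifts $\wt e_i$ can be chosen so that $\wt e_i\wt e_j=0$ for $i\neq j$, and so that for each $i$ there is $\lambda_i\in V^\vee$ with $\wt e_i(\wt x-\lambda_i(x)\tau)=0$ for all $x\in\ker\ell_i$.}
Fix $i$ and put $W_i=\ker\ell_i\oplus\bigoplus_{j\neq i}\Bbbk e_j$, so that $e_iW_i=0$. By Claim 2, reducing $\wt e_i\wt x/\tau$ modulo $\tau$ defines a linear map $\phi\colon W_i\to W$. Computing $\wt e_i\wt x\wt x'$ in two ways, we find
\begin{equation}\label{eq:sym}
x\,\phi(x')=x'\phi(x)\quad\text{in }A,\qquad\text{for all }x,x'\in W_i.
\end{equation}
We will show that $\phi$ is a scalar modulo $\Bbbk e_i$.

If $i,j,m$ are distinct, then $e_m\phi(e_j)=e_j\phi(e_m)$ lies in $\langle e_m^2,f_m\rangle\cap\langle e_j^2,f_j\rangle=0$. So $e_m$ does not occur in $\phi(e_j)$, and $\ell_m$ vanishes on the $V$-component of $\phi(e_j)$. The $\ell_m$ with $m\neq i,j$ span $V^\vee$ by (R4). Hence $\phi(e_j)\equiv a_je_j$ modulo $\Bbbk e_i$, for some $a_j\in\Bbbk$.

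For $x\in\ker\ell_i$ and $j\neq i$, equation \eqref{eq:sym} now gives $e_j\phi(x)=a_j\ell_j(x)f_j$. Therefore $\phi(x)\equiv\psi(x)$ modulo $\Bbbk e_i$, where $\psi(x)\in V$ satisfies
\begin{equation}\label{eq:eigen}
\ell_j(\psi(x))=a_j\ell_j(x)\qquad\text{for all }j\neq i.
\end{equation}
For $x,x'\in\ker\ell_i$, consider the quadric $Q=x\psi(x')-x'\psi(x)\in\Sym^2V$. It vanishes at $\ell_i$, and at every other $\ell_j$ by \eqref{eq:eigen}. So it is a multiple of $hh'$ by (R4). But $Q$ vanishes in $A$ by \eqref{eq:sym}, whereas $hh'$ does not by (R2). Thus $Q=0$ as a polynomial. Since $\dim\ker\ell_i\geq 2$, unique factorization shows that $\psi$ is multiplication by a scalar $a$. As $\ell_j$ is non-zero on $\ker\ell_i$, equation \eqref{eq:eigen} gives $a_j=a$ for all $j\neq i$.

Replace $\wt e_i$ by $\wt e_i-a\tau$. Then $\phi$ takes values in $\Bbbk e_i$, so there are linear forms $\lambda,c$ on $W_i$ with
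\[
\wt e_i(\wt x-\lambda(x)\tau)=c(x)\tau^2 .
\]
Multiplying by $\wt x'-\lambda(x')\tau$ and using the symmetry in $x$ and $x'$, we get $c(x)x'=c(x')x$. Hence $c=0$. In other words, every element of $W_i$ has a lift annihilated by $\wt e_i$, and this property does not depend on the other chosen lifts. Make this replacement for every $i$. For $i\neq j$, the product $\wt e_i\wt e_j$ is then a scalar multiple of both $\tau\wt e_i$ and $\tau\wt e_j$, so it is zero.\qedclaim

By Claim 2, for every $q\in I$ there are unique $y_q\in V$ and $c_0(q),c_i(q)\in\Bbbk$, depending linearly on $q$, such that
\begin{equation}\label{eq:deformed}
\wt q+\tau\wt y_q+c_0(q)\tau^2=\tau\sum_{i\geq 1}c_i(q)\wt e_i .
\end{equation}
Let $Z$ be the subscheme of the affine space $V^\vee$ cut out by the polynomials $F_q=q+y_q+c_0(q)$. By (R3) they have no common zero at infinity. So $Z$ is finite, and it has at most $2^b$ points by B\'ezout's theorem.

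\claim{4}{The line $L_i=\lambda_i+\Bbbk\ell_i$ meets $Z$ in a scheme of length two.}
Choose $t\in V$ with $\ell_i(t)=1$ and put $\rho=\wt t-\lambda_i(t)\tau$. Applying Claim 3 to $x-\ell_i(x)t$ gives
\[
\wt e_i\wt x=\wt e_i\bigl(\lambda_i(x)\tau+\ell_i(x)\rho\bigr)\qquad\text{for all }x\in V.
\]
Let $q\in I$ satisfy $q(\ell_i)=0$. Then $F_q(\lambda_i+z\ell_i)=\beta z+\gamma$ for some $\beta,\gamma\in\Bbbk$. Multiplying \eqref{eq:deformed} by $\wt e_i$ and dividing by $\tau$, we obtain
\[
\wt e_i(\beta\rho+\gamma\tau)=c_i(q)\wt e_i^{\,2}.
\]
Modulo $\tau$ this reads $\beta f_i=c_i(q)e_i^2$, so $\beta=c_i(q)=0$, and then also $\gamma=0$. Thus $F_q$ vanishes on $L_i$ whenever $q(\ell_i)=0$. By (R3) some $q\in I$ has $q(\ell_i)\neq 0$. So the restrictions of the $F_q$ to $L_i$ are the multiples of a single polynomial of degree two.\qedclaim

\claim{5}{There is $P\in V^\vee$ such that $F_q(P+v)=q(v)$ for all $q\in I$ and $v\in V^\vee$.}
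By Claim 4, each $\ell_i$ is either the direction of a line through two points of $Z$, or a tangent vector to $Z$ at some point. At most $\binom{2^b}{2}$ of the $\ell_i$ are of the first kind. Since
\[
k=4^b>\binom{2^b}{2}+2^b(b-2),
\]
some $b-1$ of $\ell_1,\dots,\ell_k$ are tangent to $Z$ at the same point $P$. They span the annihilator of $h$, so $d_PF_q=\alpha(q)h$ for all $q\in I$, with $\alpha(q)\in\Bbbk$. In the same way we find $P'\in Z$ with $d_{P'}F_q=\alpha'(q)h'$.

Suppose that $D=P'-P$ is non-zero. Expanding $F_q$ at $P$ and at $P'$ gives
\[
q(D)=-\alpha(q)h(D)=\alpha'(q)h'(D).
\]
Some $q\in I$ has $q(D)\neq 0$, so $h(D)$ and $h'(D)$ are non-zero. Consequently, for all $q\in I$,
\[
d_Dq=d_{P'}F_q-d_PF_q=q(D)\left(\frac{h}{h(D)}+\frac{h'}{h'(D)}\right).
\]
Take $q=sh$, for which $d_Dq=s(D)h+h(D)s$. It follows that $s$ is proportional to $h'$. Then $hh'=0$ in $A$, contrary to (R2). So $P=P'$, and $d_PF_q\in\Bbbk h\cap\Bbbk h'=0$. As also $F_q(P)=0$, the claim follows.\qedclaim

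We now replace $\wt x$ by $\wt x-P(x)\tau$ for $x\in V$, which translates $P$ to the origin. Then $Z$ is supported at $0$, and so every $L_i$ passes through $0$. Claim 3 and \eqref{eq:deformed} become
\begin{equation}\label{eq:final}
\wt e_i\wt x=0\quad\text{for }x\in\ker\ell_i,\qquad\qquad \wt q=\tau\sum_ic_i(q)\wt e_i\quad\text{for }q\in I.
\end{equation}
Put $\Omega=\wt h\,\wt h'\,\wt g$, which is non-zero by (R2). Each $\ell_i$ vanishes on $h$ or on $h'$, so $\wt e_i\Omega=0$ for all $i$.

Let $K$ be a component of the fixed locus. For $w\in W$, write $\wt w|_K=w_K+\mu(w)\tau$ with $w_K\in H^2(K,\Bbbk)$ and $\mu(w)\in\Bbbk$. If $\mu(e_i)\neq 0$ for some $i$, then $\wt e_i|_K$ is not a zero divisor in $H^*(K,\Bbbk)[\tau]$, so $\Omega|_K=0$. Otherwise, the coefficient of $\tau^2$ in the second relation of \eqref{eq:final} shows that $\mu|_V$ is a common zero of $I$. By (R3) we get $\mu|_V=0$, and hence $\Omega|_K\in H^{2n}(K,\Bbbk)=0$. So $\Omega$ restricts to zero on every component, which contradicts Lemma~\ref{lem:deformation}(2).
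\end{proof}

\subsection{A modification over a point}

Let $\nu\colon\wt{\bA}\to\bA^n$ be a composition of blow-ups with smooth connected centers lying over the origin. Let $X$ be a smooth projective variety of dimension $n$ with a point $o$. Local coordinates at $o$ define an \'etale map from a neighborhood of $o$ to $\bA^n$, and we may assume that $o$ is the only preimage of the origin. Pulling back the centers gives a sequence of blow-ups $X_\nu\to X$ over $o$, with the same exceptional locus as $\nu$. In the next statement it is essential that $\nu$ does not depend on $X$.

\begin{proposition}\label{prop:local}
For every $n\geq 3$ there are $\nu$ as above and curves $C_i\subseteq\nu^{-1}(0)$ with the following property. For every $X$ and $o$, if $V\subseteq H^2(X_\nu)$ is the span of the exceptional divisors, then $(V,C_\bullet)$ is a rigid configuration on $X_\nu$.
\end{proposition}

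\begin{proof}
Condition (R1) holds for any choice of $\nu$ and of the curves. Indeed, we have $H^1(X_\nu)=H^1(X)$, and classes of positive degree on $X$ restrict to zero on the exceptional locus. So we can take $B=H^2(X)$ and let $\omega$ be ample on $X$. For the other conditions we distinguish two cases.

\medskip\noindent\textbf{Case 1:} $n\geq 4$.
Let $H_1,\dots,H_n$ be the coordinate hyperplanes. Blow up the origin, with exceptional divisor $E_1$. Then, for $j=1,\dots,n-1$, blow up $E_j\cap H_j$ and call the exceptional divisor $E_{j+1}$. This defines $\nu$, and $b=n$.

The morphism $\nu$ is toric. The divisors $H_a$ correspond to the standard basis vectors $u_a$, and the $E_j$ correspond to $v_1=u_1+\dots+u_n$ and $v_{j+1}=v_j+u_j$. Add the simplex $\{u_1,\dots,u_n\}$ to the simplicial complex of the fan. By induction, after $j$ blow-ups this complex is the join of the $0$-spheres $\{u_a,v_a\}$ for $a<j$ with the boundary of the simplex on $v_j,u_j,\dots,u_n$. Taking $j=n$, we see that $E_a$ is disjoint from $H_a$ and meets the remaining $2n-2$ toric divisors.

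For $0\leq a\leq n$, put
\[
h_a=-\sum_{j}E_j-\sum_{j>a}E_j\in V.
\]
Then $E_a=h_a-h_{a-1}$ and $h_0=2h_n$, so $h_1,\dots,h_n$ is a basis of $V$. The divisor of the $a$-th coordinate is $H_a-h_a$. Hence $h_a$ restricts to zero on $E_a$, and
\begin{equation}\label{eq:toric}
h_a(h_a-h_{a-1})=0\quad\text{in }H^4(X_\nu),\qquad 1\leq a\leq n.
\end{equation}
Consider a common zero of these quadrics. If no $h_a$ vanishes there, then $h_n=h_0=2h_n$, which is absurd. If $h_{a-1}$ vanishes, then so does $h_a$, and going around cyclically we see that they all vanish. This proves (R3). By \eqref{eq:toric} we have $h_1\cdots h_n=h_n^n$, which is non-zero because $-h_n$ is the total transform of the first exceptional divisor. So (R2) holds with $h=h_1$, $h'=h_2$ and $s=E_1$.

The smooth projective toric variety $E_a$ has dimension $n-1$ and $2n-2$ boundary divisors, all of whose classes are restricted from $V$. So $V\to H^2(E_a)$ is surjective with kernel $\bQ h_a$, and $H_2(E_a)$ is identified with the annihilator of $h_a$. By hard Lefschetz, the map $L\mapsto L^{n-2}$ from $H^2(E_a)$ to $H_2(E_a)$ has invertible differential at ample classes. Therefore the classes $L^{n-2}$ with $L$ very ample are Zariski dense in $H_2(E_a)$. Each of them is represented by a smooth connected curve which avoids any given finite union of curves, since $n-2\geq 2$. We can thus choose, one after the other, $4^n$ curves in $E_1$ and $4^n$ curves in $E_2$ which are pairwise disjoint and whose classes are general enough to satisfy (R4).

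\medskip\noindent\textbf{Case 2:} $n=3$.
We blow up the origin, obtaining a plane $S_1$. Then, for $j=1,2,3$, we blow up a smooth connected curve $Z_j\subseteq S_j$, obtaining a ruled surface $S_{j+1}$. Let $\eps_j\in V$ be the total transform of the $j$-th exceptional divisor. Here $b=4$ and $k=4^4$. Note that blowing up $Z_j$ does not change $S_j$, and that afterwards $S_{j+1}$ cuts out $Z_j$ on it. We choose the centers, using Lemma~\ref{lem:bertini}, together with the curves $C_i$ and $C_i'=C_{k+i}$ for $1\leq i\leq k$.\emph{The first center.} Let $C_1,\dots,C_k\subseteq S_1$ be general lines, and put $c=k^3$. Let $Z_1$ be a curve of degree $d\geq c+k$ which passes through all the points $C_i\cap C_j$ and is transversal to every $C_i$. After blowing it up, each $C_i$ meets $S_2$ transversally in $d$ points. Put
\[
h=d\eps_1+\eps_2,\qquad s=\eps_1-\eps_2 .
\]
Restriction is an isomorphism $\langle\eps_1,\eps_2\rangle\cong H^2(S_2)$, because $\eps_1$ restricts to $-d$ times the class $f$ of a fiber and $\eps_2\cdot f=-1$.

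\emph{The second center.} Choose a divisor $L$ on $S_2$ such that $L+if$ is very ample and $h\cdot(L+if)\neq 0$ for $1\leq i\leq k$. Let $C_i'\in|L+if|$ be general members. They avoid the lines $C_j$, and their union is a nodal curve, say with $c'$ nodes. Choose $Z_2\subseteq S_2$ such that:
\begin{itemize}
\item it contains all the points of $C_i\cap C_j$ and $C_i'\cap C_j'$ for $i\neq j$;
\item it contains exactly $c+i$ of the $d$ points of $C_i\cap S_2$;
\item it is transversal to $S_1\cap S_2$ and to every $C_i'$, and $Z_2\cdot C_i'\geq c'+k^3$.
\end{itemize}
Let $\zeta\in\langle\eps_1,\eps_2\rangle$ restrict to $[Z_2]$ on $S_2$, and let $\kappa\in\langle\eps_1,\eps_2\rangle$ be a non-zero class with $\kappa\cdot Z_2=0$. By avoiding finitely many rays in the ample cone of $S_2$, we also arrange that neither $\zeta$ nor $\kappa$ is proportional to $h$ or to $s$. Put $h'=\eps_3-\zeta$.

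The blow-up of $Z_2$ restricts on $S_1$ to the blow-up of the reduced points $Z_2\cap S_1$, so it separates the lines $C_i$. Afterwards, $C_i$ meets $S_3$ transversally in $c+i$ points, and $C_i'$ meets it transversally in $Z_2\cdot C_i'$ points.

\emph{The third center.} Choose $Z_3\subseteq S_3$ transversal to $S_2\cap S_3$ and containing all the points of $C_i'\cap C_j'$ for $i\neq j$. We require that it contains exactly $i^3$ points of $C_i\cap S_3$ and exactly $c'+i^3$ points of $C_i'\cap S_3$. Its blow-up separates the curves $C_i'$, so all $2k$ curves are now disjoint. This defines $\nu$.

\emph{Condition} (R4). We have $h\cdot C_i=0$, and in the coordinates $(-\eps_1,\eps_3,\eps_4)$ on the annihilator of $h$, the class of $C_i$ is $(1,c+i,i^3)$. Similarly $h'\cdot C_i'=0$. On the annihilator of $h'$ we use as coordinates the coefficients of $L$ and $f$ in $\langle\eps_1,\eps_2\rangle^\vee=H_2(S_2)$, together with $\eps_4$. Then the class of $C_i'$ is $(1,i,c'+i^3)$. So, up to a linear change of coordinates, each half consists of the vectors $(1,i,i^3)$. Three of these, with indices $i<j<m$, have determinant
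\[
(j-i)(m-i)(m-j)(i+j+m)\neq 0 .
\]
No non-zero quadratic form vanishes at all of them, since the monomials $1,i,i^2,i^3,i^4,i^6$ are distinct and $k>6$. Hence a quadric vanishing at all $2k$ classes is divisible by both $h$ and $h'$. Finally, classes from different halves are not proportional, because $h\cdot C_i'\neq 0$.

\emph{Conditions} (R2) \emph{and} (R3). Let $\zeta'\in\langle\eps_1,\eps_2,\eps_3\rangle$ restrict to $[Z_3]$ on $S_3$. In $H^4(X_\nu)$ we have
\[
sh=0,\qquad \eps_3\kappa=0,\qquad(\eps_2-\eps_3)(\eps_3-\zeta)=0,\qquad(\eps_3-\eps_4)(\eps_4-\zeta')=0 .
\]
Indeed, in each product the first factor is the class of one of the surfaces $S_j$ at some stage of the construction, and the second factor restricts to zero on that surface. Consider a common zero of the four quadrics. By the first one, $s$ or $h$ vanishes there. By the second and third, one of $\kappa,\eps_2,\zeta$ vanishes. None of these three is proportional to $s$ or $h$, so $\eps_1=\eps_2=0$. The last two quadrics then give $\eps_3=\eps_4=0$, which proves (R3). Lastly,
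\[
hh'\eps_3=h\eps_3^2=-h\cdot Z_2\neq 0,
\]
because $h$ is not proportional to $\kappa$. This proves (R2).
\end{proof}

The main theorem follows by performing this modification at the point given by Lemma~\ref{lem:flat}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $\nu$ and the curves $C_i$ from Proposition~\ref{prop:local}. The composition of $\nu$ with the blow-up of these curves is the blow-up of a single ideal $J\subseteq\cO_{\bA^n}$ cosupported at the origin (\cite[Tag 080B]{Stacks}). Choose $N\geq 2$ with $\fm_0^N\subseteq J$, and let $X'\to X$ and $o\in X'$ be given by Lemma~\ref{lem:flat} for this $N$.

Using local coordinates at $o$, we transport $J$ to an ideal sheaf $J'$ on $X'$ which contains $\fm_o^N$. Since $U$ acts trivially on $\cO_{X',o}/\fm_o^N$, the ideal $J'$ is $U$-stable. So the action lifts to the blow-up $Y$ of $J'$, and $Y\to X$ is an isomorphism outside one point. Blow-ups commute with \'etale base change, so $Y$ is also the blow-up of $X'_\nu$ along the curves $C_i$. In particular it is smooth and projective, and Proposition~\ref{prop:obstruction} gives the statement about $\bZ/p$.

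A non-trivial circle action has finite kernel, so it restricts to a non-trivial action of $\bZ/p$ for almost all $p$. Hence there is none on $Y$.
\end{proof}

\section{Examples}

We begin with an explicit threefold, to which Proposition~\ref{prop:obstruction} applies without the local construction.

\begin{example}
Let $k=64$, and let $T$ be the $\bP^1$-bundle over $\bP^1\times\bP^1$ which compactifies the total space of $\cO(k,k)$. Choose a section of $\cO(k,k)$ vanishing on $k$ distinct lines from each ruling. Translation by its multiples defines a non-trivial $\bG_a$-action on $T$, which fixes pointwise the $2k$ Hirzebruch surfaces lying over these lines.

Let $h,h'$ be the pullbacks of the classes of the two rulings, and let $\xi$ be the class of the zero section. They form a basis of $V=H^2(T)$, and
\[
h^2=0,\qquad h'^2=0,\qquad\xi(\xi-kh-kh')=0,\qquad hh'\xi=1 .
\]
So (R1)--(R3) hold with $B=0$ and $s=h$. In the $i$-th fixed surface of class $h$, take a general member of the restriction of $\xi+ih'$. In the $i$-th fixed surface of class $h'$, take a general member of the restriction of $\xi+ih$. These are smooth rational curves. They are pairwise disjoint, because two of the surfaces meet at most along a fiber and the linear systems have no base points. In the coordinates $(h,h',\xi)$, their classes are $(0,1,k+i)$ and $(1,0,k+i)$, so (R4) holds.

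Blowing up these $128$ curves gives a smooth rational threefold with a non-trivial $\bG_a$-action, with no cohomology in odd degrees, and with no non-trivial circle action.
\end{example}

The next example shows that even a dense orbit does not force a circle action.

\begin{example}\label{ex:additive}
For $n\geq 3$, apply Theorem~\ref{thmA} to the action of $\bG_a^n$ on $\bP^n$ by translations. The morphism $Y\to\bP^n$ is an isomorphism outside a fixed point, which lies at infinity. So $Y$ is a smooth equivariant compactification of $\bG_a^n$ in the sense of \cite{HT}. It carries $n$ commuting vector fields which trivialize its tangent bundle over an open subset isomorphic to $\bA^n$. Nevertheless, no closed manifold homotopy equivalent to $Y$ admits a non-trivial circle action.
\end{example}

We close by verifying that there are no such examples in lower dimension.

\begin{remark}\label{rem:surfaces}
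Let $X$ be a smooth projective variety of dimension at most two with a non-zero vector field. If $\Aut^0(X)$ is not unipotent, then it contains a circle. Otherwise it contains $\bG_a$, so $X$ is covered by rational curves. Then $X$ is $\bP^1$, $\bP^2$, or an iterated blow-up of a $\bP^1$-bundle over a curve. A vector bundle on a curve splits as a $C^\infty$-bundle, and the diffeomorphism type of a blow-up of a surface does not depend on the point blown up. So in the last case, $X$ is diffeomorphic to the blow-up of some $\bP(\cO\oplus L)$ at distinct points of the zero section. Scaling the fibers gives a circle action on this surface. Hence $X$ admits a non-trivial smooth circle action in every case.
\end{remark}

\end{document}
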